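\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def \mbr {{\mathbb R}}
\def \mbs {{\mathbb S}}
\def \mcc {{\mathscr C}}
\def \mck {{\mathscr K}}
\def \mcn {{\mathcal N}}
\def \mce {{\mathcal E}}
\def \mcr {{\mathcal R}}
\def \bff {{\mathbf f}}
\def \id {\operatorname{Id}}
\def \p {\partial}
\def \eps {\epsilon}
\def \la {\lambda}

\begin{document}
\title[An elementary inversion of the light ray transform on waves]{An elementary inversion of the light ray transform on wave equation solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vasy and Wang proved that a solution of the wave equation on a slab in Minkowski spacetime is stably determined by its light ray transform. We derive their theorem from an exact five-term inversion formula, which comes from Green's identity in the time variable. The argument needs neither microlocal analysis nor compactness, and it applies to every wave speed. Lower order terms and small metric perturbations are also treated by integration by parts.
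\end{abstract}
\maketitle

\section{Introduction}
Fix $T>0$ and equip the slab $M=[0,T]\times\mbr^3$ with the Minkowski metric $g_M=-dt^2+dx^2$. We label a light ray by its starting point $y\in\mbr^3$ at $t=0$ and its direction $v\in\mbs^2$. The space of light rays is then $\mcc=\mbr^3\times\mbs^2$, and the light ray transform is
\[
X_Mf(y,v)=\int_0^T f(t,y+tv)\,dt .
\]
For a constant $c>0$, put $\square_c=\p_t^2-c^2\sum_{j=1}^3\p_{x_j}^2$. We wish to recover from $X_Mf$ the solution of
\begin{equation}\label{eq-cauchy}
\square_cf=0\ \text{ on } M,\qquad f=f_1,\quad \p_tf=f_2\ \text{ at } t=0 .
\end{equation}
The data are measured in $\mcn^s=H^{s+1}(\mbr^3)\times H^s(\mbr^3)$. The main result is the following.

\begin{theorem}\label{thm-main}
Let $c>0$, $s\geq0$, and let $\mck\subset\mbr^3$ be compact. Set $\nu=3/2$ if $c\leq1$ and $\nu=2$ if $c>1$. There is $C>0$, depending only on $c,s,T$ and the measure of $\mck$, such that the solution of \eqref{eq-cauchy} with data $(f_1,f_2)\in\mcn^s$ supported in $\mck$ satisfies
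\[
\|(f_1,f_2)\|_{\mcn^s}+\|f\|_{H^{s+1}(M)}\leq C\|X_Mf\|_{H^{s+\nu}(\mcc)} .
\]
In particular, $X_Mf$ determines $f_1,f_2$ and $f$.
\end{theorem}

This contains the main theorem of Vasy and Wang \cite[Theorem 1.1]{VW}, which is the estimate for $0<c\leq1$ with the larger norm $H^{s+2}(\mcc)$ on the right.

We next allow the metric and the equation to vary. Let $X_g$ be the light ray transform of a metric $g$ on $M$, written out in \eqref{eq-Xg}, and consider
\begin{equation}\label{eq-cauchyP}
Pf=0\ \text{ on } M,\qquad f=f_1,\quad \p_tf=f_2\ \text{ at } t=0 .
\end{equation}

\begin{theorem}\label{thm-pert}
Fix $c>0$, a compact set $\mck\subset\mbr^3$ and a first order differential operator $L$ with smooth coefficients on $M$. There is $\delta>0$ with the following property. Let
\[
g=g_M+h,\qquad P=\square_c+L+\sum_{|\alpha|\leq2}e_\alpha\p_{t,x}^\alpha ,
\]
where the symmetric tensor $h$ and the functions $e_\alpha$ are real and smooth, with $\|h\|_{C^3(M)}\leq\delta$ and $\|e_\alpha\|_{C^2(M)}\leq\delta$. Then for each $s\geq0$ there is $C>0$ such that the solution of \eqref{eq-cauchyP} with data $(f_1,f_2)\in\mcn^s$ supported in $\mck$ satisfies
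\[
\|(f_1,f_2)\|_{\mcn^s}+\|f\|_{H^{s+1}(M)}\leq C\|X_gf\|_{H^{s+2}(\mcc)} .
\]
In particular, $X_gf$ determines $f_1,f_2$ and $f$.
\end{theorem}

The choice $h=0$, $e_\alpha=0$ gives \cite[Theorem 8.3]{VW}. The choice $c=1$, $P=\square_g+L$ gives \cite[Theorems 1.2 and 9.3]{VW}, because the coefficients of $\square_g-\square_1$ are bounded in $C^2$ by a multiple of $\|h\|_{C^3}$. Thus all the stability theorems of \cite{VW} are recovered.

The question comes from cosmology. The integrated Sachs--Wolfe effect \cite{SW} is a light ray transform of gravitational perturbations, which themselves obey wave equations; see \cite[Sections 2 and 3]{VW}. For general functions the transform is injective but unstable, since it loses time-like singularities; see \cite{LOSU}, and \cite{BMO} for quantitative results. Vasy and Wang obtained stability on waves by constructing microlocal parametrices, in different ways for $c<1$ and $c=1$, and then removing the remainders by compactness. Wang \cite{Wa} gave a second proof for $c=1$, based on the normal operator $X_M^*X_M$ and Fourier integral operators. He reached the order $s+3/2$, also in the presence of real first order terms, and treated other dimensions. We do not pursue these last two refinements. Chung and Wang \cite{CW} extended the microlocal method to partial data.

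Our proof of Theorem \ref{thm-main} stays at one spatial frequency $\xi$. There the wave equation is an ordinary differential equation in $t$, and $X_Mf$ supplies the integrals of its solution against $e^{it\sigma}$ for $|\sigma|\leq|\xi|$. We test the equation against a combination of five such exponentials which vanishes to second order at $t=T$. Only the Cauchy data at $t=0$ survive, and this is the inversion formula. The case $c>1$ needs no new idea, although the theorem was not expected to hold there in \cite{VW}. The explanation is that $X_M$ acts on the extension of $f$ by zero, and the jump at $t=0$ creates space-like singularities which carry the data.

Several ingredients are borrowed. The Fourier slice formula is classical; see \cite{Il,LOSU}. Separating exponentials with a trigonometric window is in the spirit of Ingham \cite{In}, and our low frequency estimate is the uncertainty principle of Donoho and Stark \cite{DS}. For Theorem \ref{thm-pert} we use a simple velocity averaging argument of the kind found in \cite{GLPS,DL}. The use of weighted averages over directions and the final compactness argument over a sequence of metrics follow \cite{VW}. No result of \cite{VW} or \cite{Wa} is assumed.

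Section \ref{sec-light} collects the standard facts we need. We prove the inversion formula in Section \ref{sec-inv} and Theorem \ref{thm-main} in Section \ref{sec-stable}. Section \ref{sec-pert} is devoted to Theorem \ref{thm-pert} and is not needed for Theorem \ref{thm-main}.

\section{The light ray transform and the Cauchy problem}\label{sec-light}
A hat denotes the Fourier transform in the spatial variable, $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|u\|_{H^\rho}^2=(2\pi)^{-3}\int\langle\xi\rangle^{2\rho}|\hat u|^2d\xi$. For functions on $\mcc$ we only use derivatives in $y$, through the norms
\[
\|U\|_{(\rho)}^2=\int_{\mbs^2}\|U(\cdot,v)\|_{H^\rho}^2\,dv .
\]
For $\rho\geq0$ we have $\|U\|_{(\rho)}\leq C\|U\|_{H^\rho(\mcc)}$. For compactly supported $f\in L^2(M)$, set
\[
\tilde f(\sigma,\xi)=\int_0^Te^{it\sigma}\hat f(t,\xi)\,dt .
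\]

\begin{lemma}\label{lm-slice}
We have $\widehat{X_Mf}(\xi,v)=\tilde f(v\cdot\xi,\xi)$ and, for $\xi\neq0$,
\begin{equation}\label{eq-slice}
\int_{-|\xi|}^{|\xi|}|\tilde f(\sigma,\xi)|^2\,d\sigma=\frac{|\xi|}{2\pi}\int_{\mbs^2}|\widehat{X_Mf}(\xi,v)|^2\,dv .
\end{equation}
If $X_Mf=0$, then $f=0$.
\end{lemma}
\begin{proof}
The Fourier transform of $y\mapsto f(t,y+tv)$ is $e^{itv\cdot\xi}\hat f(t,\xi)$, which gives the first formula. The map $v\mapsto v\cdot\xi/|\xi|$ carries the area measure of $\mbs^2$ to $2\pi\,d\mu$ on $[-1,1]$, which gives \eqref{eq-slice}. If $X_Mf=0$, the analytic function $\tilde f$ vanishes for $|\sigma|<|\xi|$, hence everywhere.
\end{proof}

We also use the standard energy theory; see \cite[Section 23.2]{Ho}. Let $P$ be as in Theorem \ref{thm-pert} with $\delta$ small, and let $(f_1,f_2)\in\mcn^s$, $s\geq0$, be supported in $\mck$. Then \eqref{eq-cauchyP} has a unique solution with $(f,\p_tf)\in C([0,T];\mcn^s)$. It vanishes for $x$ outside a ball determined by $c,T,\mck$, and
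\begin{equation}\label{eq-energy}
\sup_{0\leq t\leq T}\|(f(t),\p_tf(t))\|_{\mcn^s}+\|f\|_{H^{s+1}(M)}\leq C\|(f_1,f_2)\|_{\mcn^s}.
\end{equation}
(The bound on the second term follows from the equation for integer $s$, and by interpolation for other $s$.) For $s=0$, the constant needs only $C^1$ bounds on the second order coefficients and $C^0$ bounds on the others. For $P=\square_c$ it depends only on $c,s,T$, as one sees from
\begin{equation}\label{eq-sol}
\hat f(t,\xi)=\cos(ct|\xi|)\hat f_1(\xi)+\frac{\sin(ct|\xi|)}{c|\xi|}\hat f_2(\xi).
\end{equation}

\section{The exact inversion}\label{sec-inv}
For $0<\eps\leq\pi/T$, define the constants $\kappa_{-2},\dots,\kappa_2$ by
\[
\kappa(t)=\Big(\frac{\cos\eps t-\cos\eps T}{1-\cos\eps T}\Big)^2=\sum_{j=-2}^2\kappa_je^{ij\eps t}.
\]
Note that $\kappa(0)=1$ and $\kappa'(0)=\kappa(T)=\kappa'(T)=0$.

\begin{prop}\label{prop-inv}
Let $f$ solve \eqref{eq-cauchy} with compactly supported data in $\mcn^0$. For all $\sigma\in\mbr$ and $\xi\in\mbr^3$,
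\begin{equation}\label{eq-inv}
\hat f_2(\xi)-i\sigma\hat f_1(\xi)=\sum_{j=-2}^2\kappa_j\big(c^2|\xi|^2-(\sigma+j\eps)^2\big)\tilde f(\sigma+j\eps,\xi).
\end{equation}
\end{prop}
\begin{proof}
Let $u(t)=\hat f(t,\xi)$ and $\psi(t)=e^{it\sigma}\kappa(t)$. Since $u''+c^2|\xi|^2u=0$,
\[
\int_0^T(\psi''+c^2|\xi|^2\psi)u\,dt=\big[\psi'u-\psi u'\big]_0^T=u'(0)-i\sigma u(0).
\]
Substituting $\psi=\sum_j\kappa_je^{it(\sigma+j\eps)}$ on the left gives \eqref{eq-inv}.
\end{proof}

When $|\sigma|+2\eps\leq|\xi|$, the five values of $\tilde f$ in \eqref{eq-inv} are values of $\widehat{X_Mf}(\xi,\cdot)$, by Lemma \ref{lm-slice}. Using $\sigma$ and $-\sigma$, we thus obtain $\hat f_1(\xi)$ and $\hat f_2(\xi)$ whenever $|\xi|>2\eps$.

\section{The stable determination}\label{sec-stable}
\begin{proof}[Proof of Theorem \ref{thm-main}]
We treat low and high frequencies in turn.

{\bf Step 1:} Choose $R>0$ so small that $|\mck|\cdot\frac43\pi R^3\leq\frac12(2\pi)^3$. If $u\in L^2$ is supported in $\mck$, then $|\hat u(\xi)|^2\leq|\mck|\,\|u\|_{L^2}^2$ by Cauchy--Schwarz. By Plancherel's theorem, the ball $|\xi|<R$ carries at most half of $\int|\hat u|^2$. Hence, for $\rho\geq0$,
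\begin{equation}\label{eq-low}
\int_{\mbr^3}\langle\xi\rangle^{2\rho}|\hat u|^2\,d\xi\leq\big(1+\langle R\rangle^{2\rho}\big)\int_{|\xi|\geq R}\langle\xi\rangle^{2\rho}|\hat u|^2\,d\xi .
\end{equation}

{\bf Step 2:} Take $\eps=\min\{\pi/T,R/5,cR/5\}$ and fix $\xi$ with $r=|\xi|\geq R$. Define an interval $I$ and a number $b$ by
\[
\begin{aligned}
I&=[cr-3\eps,\,cr-2\eps], & b&=10c\eps r &&\text{if } c\leq1,\\
I&=[2r/5,\,3r/5], & b&=c^2r^2 &&\text{if } c>1 .
\end{aligned}
\]
In both cases, for $\sigma\in I$ and $|j|\leq2$,
\[
\sigma\geq\tfrac25\min\{c,1\}\,r,\qquad 0\leq\sigma+j\eps\leq r,\qquad |c^2r^2-(\sigma+j\eps)^2|\leq b .
\]
Apply \eqref{eq-inv} at $\sigma$ and at $-\sigma$, and add the squared moduli. This gives
\[
|\hat f_2(\xi)|^2+\sigma^2|\hat f_1(\xi)|^2\leq Cb^2\sum_{\pm}\sum_{j=-2}^2|\tilde f(\pm(\sigma+j\eps),\xi)|^2 .
\]
Now average over $\sigma\in I$ and use \eqref{eq-slice}. Since $b^2r/|I|$ is a constant times $r^{2\nu}$, we get
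\begin{equation}\label{eq-high}
|\hat f_2(\xi)|^2+\langle\xi\rangle^2|\hat f_1(\xi)|^2\leq C|\xi|^{2\nu}\int_{\mbs^2}|\widehat{X_Mf}(\xi,v)|^2\,dv,\qquad|\xi|\geq R .
\end{equation}
Multiply by $\langle\xi\rangle^{2s}$, integrate over $|\xi|\geq R$, and apply \eqref{eq-low} to $f_1$ and $f_2$. The result is
\[
\|(f_1,f_2)\|_{\mcn^s}\leq C\|X_Mf\|_{(s+\nu)} .
\]
The bound on $f$ follows from \eqref{eq-energy}, and uniqueness follows by linearity.
\end{proof}

\begin{remark}
The reverse of \eqref{eq-high} also holds. For $c\leq1$ this follows from \eqref{eq-slice}, \eqref{eq-sol} and Plancherel's theorem in $t$. For $c>1$ one integrates the exponentials in \eqref{eq-sol} directly, using $|\sigma\pm c|\xi||\geq(c-1)|\xi|$ for $|\sigma|\leq|\xi|$. So $\|X_Mf\|_{(s+\nu)}$ is equivalent to $\|(f_1,f_2)\|_{\mcn^s}$ for data supported in $\mck$.
\end{remark}

\section{Small perturbations of the metric and of the equation}\label{sec-pert}
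We again integrate the equation in time, now along each light ray. In the absence of the window $\kappa$, a term at $t=T$ remains. Averaging over directions makes this term, and the errors due to the perturbation, either smoother than the data or small.

Throughout, $g$ and $P$ are as in Theorem \ref{thm-pert} and $\delta$ is small. A constant is called \emph{uniform} if it depends only on $c,T,\mck,L$. We write $a=O_k(\delta)$ if $a$ is smooth and its $C^k$ norm is at most a uniform constant times $\delta$. Since $f$ vanishes outside a fixed ball, only a fixed compact set of $(t,y,v)$ matters, and coefficients may be cut off outside it.

We begin with the rays. Let $\la(t,x,\xi)>0$ be such that $-\la\,dt+\xi\cdot dx$ is null for $g$. Then $\la$ is homogeneous of degree one in $\xi$, and $\la-|\xi|=O_3(\delta)$ for $1/2\leq|\xi|\leq2$. The light rays are the curves $(t,x(t,y,v))$, $(y,v)\in\mcc$, where
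\[
\dot x=\p_\xi\la,\qquad\dot\xi=-\p_x\la,\qquad x(0)=y,\quad\xi(0)=v .
\]
Put $\Phi_tu(y,v)=u(x(t,y,v))$. The light ray transform is
\begin{equation}\label{eq-Xg}
X_gf(y,v)=\int_0^Tw(t,y,v)\,\Phi_t(f(t))(y,v)\,dt .
\end{equation}
Here $w$ is the $t$-derivative of the affine parameter, normalized by $w=1$ at $t=0$. Thus $1/w$ is $g^{-1}(dt,-\la\,dt+\xi\cdot dx)$ along the ray, divided by its initial value. Labeling and normalizing the rays by unit initial velocities, as in \cite{VW}, changes $X_gf$ by a diffeomorphism of $\mcc$ and a smooth positive factor. This does not affect Theorem \ref{thm-pert}.

The Hamilton vector field of $\la$ differs from that of $|\xi|$ by $O_2(\delta)$. Gronwall's inequality therefore gives, as functions of $(t,y,v)$,
\begin{equation}\label{eq-flow}
x-y-tv=O_2(\delta),\qquad\dot x-v=O_2(\delta),\qquad w-1=O_2(\delta).
\end{equation}
In particular $J=\p_yx=\id+O_1(\delta)$, and $y\mapsto x(t,y,v)$ is a diffeomorphism of $\mbr^3$.

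The next lemma trades $y$-derivatives orthogonal to $v$ for $v$-derivatives. Let $\Omega=v\times\nabla_v$. Its components $\Omega_j$ generate the rotations of $\mbs^2$, so they are divergence free.

\begin{lemma}\label{lm-gauss}
There is a smooth matrix $B(t,y,v)$, uniformly bounded in $C^1$, such that $t\,v\times\nabla_y\Phi_tu=B\,\Omega\Phi_tu$ for all smooth $u$.
\end{lemma}
\begin{proof}
Let $d$ be the differential in $(y,v)$. Differentiating Euler's identity $\xi\cdot\p_\xi\la=\la$ gives $\xi\cdot d\dot x=\p_x\la\cdot dx=-\dot\xi\cdot dx$. So $\xi\cdot dx$ is independent of $t$ and equals $v\cdot dy$. In other words, $J^\top\xi=v$ and $\xi\cdot\p_vx=0$. It follows that
\[
S=t^{-1}J^{-1}\p_vx=J^{-1}\int_0^1\p_v\dot x(\theta t,y,v)\,d\theta
\]
maps $T_v\mbs^2=v^\perp$ into itself. By \eqref{eq-flow}, $S=\id+O_1(\delta)$. The chain rule gives $\nabla_v\Phi_tu=tS^\top\nabla_y^\perp\Phi_tu$, where $\nabla_y^\perp$ is the component of $\nabla_y$ in $v^\perp$. Invert $S^\top$, take the cross product with $v$, and use $\nabla_v=-v\times\Omega$.
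\end{proof}

Call $m(v,\eta)$ \emph{admissible} if it is smooth on $\mbs^2\times(\mbr^3\setminus0)$, homogeneous of degree zero in $\eta$, and zero near the set $v\times\eta=0$. Define the average $A_mU$ of a function $U$ on $\mcc$ by
\[
\widehat{A_mU}(\eta)=\int_{\mbs^2}m(v,\eta)\hat U(\eta,v)\,dv .
\]
By Cauchy--Schwarz, $\|A_mU\|_{H^\rho}\leq C_m\|U\|_{(\rho)}$ for all $\rho\in\mbr$, with $C_m$ independent of $\rho$. We write $|D|$ and $\langle D\rangle$ for the Fourier multipliers $|\eta|$ and $\langle\eta\rangle$.

\begin{lemma}\label{lm-avg}
Let $m$ be admissible, let $a(t,y,v)$ be smooth, and let $s,k\geq0$. For $0<t\leq T$ and $u\in H^s$ supported in a fixed ball,
\[
\|A_m(a\Phi_tu)\|_{H^{s+k}}\leq Ct^{-k}\|u\|_{H^s},
\]
with $C$ independent of $t$ and $u$. When $s=0$, one may take $C=C'\|a\|_{C^0}$ for $k=0$ and $C=C'\|a\|_{C^1}$ for $0<k\leq1$, where $C'$ is uniform once $m$ is fixed.
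\end{lemma}
\begin{proof}
By density we may assume that $u$ is smooth. The case $k=0$ holds because smooth changes of variables and multiplications are bounded on $H^s$. On $L^2$ only the Jacobian and $\|a\|_{C^0}$ enter.

The components $n_l$ of $n=-im|\eta|(v\times\eta)/|v\times\eta|^2$ are admissible, and $|\eta|m=n\cdot(v\times i\eta)$. So, with $U=\Phi_tu$,
\[
t|D|A_m(aU)=\sum_lA_{n_l}\big(t(v\times\nabla_y)_l(aU)\big).
\]
By Lemma \ref{lm-gauss},
\[
t(v\times\nabla_y)_l(aU)=\sum_j\Omega_j(aB_{lj}U)+\Big(t(v\times\nabla_ya)_l-\sum_j\Omega_j(aB_{lj})\Big)U .
\]
Integration by parts on $\mbs^2$ gives $A_{n_l}\Omega_j=-A_{\Omega_jn_l}$. Hence $t|D|A_m(aU)$ is a finite sum of terms $A_{m'}(a'U)$, where $m'$ is admissible and depends only on $m$, and $a'$ is smooth with $\|a'\|_{C^0}$ at most a uniform multiple of $\|a\|_{C^1}$. Together with the case $k=0$, this proves the case $k=1$ and, by iteration, all integer cases. The remaining ones follow from the logarithmic convexity of $\rho\mapsto\|\cdot\|_{H^\rho}$.
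\end{proof}

We now integrate the equation. By a \emph{first order expression} we mean a function
\[
V(t)=\sum_{|\alpha|\leq1}a_\alpha(t,y,v)\,\Phi_t\big(\p^\alpha_{t,x}f(t)\big)
\]
whose coefficients $a_\alpha$ are smooth and independent of $f$.

\begin{lemma}\label{lm-id}
Let $f$ solve \eqref{eq-cauchyP} with data in $\mcn^0$ supported in $\mck$. Then
\begin{equation}\label{eq-id}
\begin{aligned}
f_2(y)-v\cdot\nabla f_1(y)={}&QX_gf+V_*(0)+W(T)\\
&+\int_0^T\Big(w\Phi_t(Lf)+V_0+t\sum_{j=1}^3\p_{y_j}V_j\Big)dt .
\end{aligned}
\end{equation}
Here $Q=\sum q_{jk}(y,v)\p_{y_j}\p_{y_k}$ has smooth, uniformly bounded coefficients, and $W,V_*,V_0,\dots,V_3$ are first order expressions. The coefficients of $W$ are uniformly bounded in $C^1$, those of $V_*$ and $V_0$ are $O_0(\delta)$, and those of $V_1,V_2,V_3$ are $O_1(\delta)$.
\end{lemma}
\begin{proof}
By \eqref{eq-energy}, every term of \eqref{eq-id} is continuous in the norm $\|\cdot\|_{(-1)}$ as a function of the data in $\mcn^0$. So we may assume that $f$ is smooth. Let $G=w\Phi_t(f(t))$, so that $X_gf=\int_0^TG\,dt$. By \eqref{eq-flow}, $G$ and its first derivatives in $(t,y)$ are first order expressions with coefficients uniformly bounded in $C^1$.

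For fixed $v$, use $(t,y)$ as coordinates on $M$. Then $\nabla_x$ becomes $(J^\top)^{-1}\nabla_y$, and $\p_t$ becomes $\p_t-(J^{-1}\dot x)\cdot\nabla_y$. By \eqref{eq-flow}, these differ from $\nabla_y$ and $\p_t-v\cdot\nabla_y$ by vector fields whose coefficients, and the $t$-derivatives of those coefficients, are $O_1(\delta)$. Also $e_\alpha(t,x(t,y,v))$ and $w-1$ are $O_2(\delta)$. Hence the equation $w\Phi_t(Pf)=0$ reads
\[
(\p_t-v\cdot\nabla_y)^2G-c^2\sum_j\p_{y_j}^2G+\sum_{|\alpha|=2}p_\alpha\p_{t,y}^\alpha G+w\Phi_t(Lf)+V=0,
\]
where $p_\alpha$ and $\dot p_\alpha$ are $O_1(\delta)$, and $V$ is a first order expression with $O_0(\delta)$ coefficients. We integrate this over $[0,T]$ and put $V$ into $V_0$.

The first two terms give
\[
\big[\p_tG-2v\cdot\nabla_yG\big]_0^T+\Big((v\cdot\nabla_y)^2-c^2\sum_j\p_{y_j}^2\Big)X_gf .
\]
The value of the bracket at $T$ goes into $W(T)$. Its value at $0$ is
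\[
f_2-v\cdot\nabla f_1+(\dot x-v)\cdot\nabla f_1+\dot wf_1 ,
\]
which yields the left side of \eqref{eq-id} and a contribution to $V_*(0)$.

If $\p^\alpha_{t,y}$ contains $\p_t$, we integrate $p_\alpha\p^\alpha_{t,y}G$ by parts once in $t$. This contributes to $W(T)$, $V_*(0)$ and $V_0$. If $\p^\alpha_{t,y}=\p_{y_j}\p_{y_k}$, we write $p_\alpha=p_\alpha|_{t=0}+tp'$, where $p'=\int_0^1\dot p_\alpha(\theta t,y,v)\,d\theta=O_1(\delta)$. Then
\[
\int_0^Tp_\alpha\p_{y_j}\p_{y_k}G\,dt=p_\alpha|_{t=0}\,\p_{y_j}\p_{y_k}X_gf+\int_0^T\Big(t\p_{y_j}(p'\p_{y_k}G)-t(\p_{y_j}p')\p_{y_k}G\Big)dt ,
\]
and the three terms contribute to $QX_gf$, $V_j$ and $V_0$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pert}]
Write $\bff=(f_1,f_2)$.

{\bf Step 1:} We show that, for $\delta$ below a uniform threshold and all $s\geq0$,
\begin{equation}\label{eq-fred}
\|\bff\|_{\mcn^s}\leq C\|X_gf\|_{H^{s+2}(\mcc)}+C\|\bff\|_{\mcn^{-1}},
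\end{equation}
and that $C$ is uniform when $s=0$.

Fix an odd $\phi_1$ and an even $\phi_2$ in $C_0^\infty((-1,1))$ with $2\pi\int\mu\phi_1\,d\mu=i$ and $2\pi\int\phi_2\,d\mu=1$. The functions $m_l=\phi_l(v\cdot\eta/|\eta|)$ are admissible, and $A=(A_{m_1},A_{m_2})$ maps $f_2-v\cdot\nabla f_1$ to $(|D|f_1,f_2)$. So \eqref{eq-id} gives
\[
(|D|f_1,f_2)=AQX_gf+\mce+\mcr ,
\]
where the remaining terms have been sorted into two groups, specified below. For $R\geq1$, we use this identity on $|\eta|\geq R$ and the norm of $\mcn^{-1}$ on $|\eta|<R$. With an absolute constant $C_0$, we obtain
\begin{equation}\label{eq-split}
\|\bff\|_{\mcn^s}\leq C_0\Big(\|AQX_gf\|_{H^s}+\|\mce\|_{H^s}+R^{-1/2}\|\mcr\|_{H^{s+1/2}}\Big)+C_{R,s}\|\bff\|_{\mcn^{-1}} .
\end{equation}
The first norm on the right is at most $C\|X_gf\|_{H^{s+2}(\mcc)}$, with uniform $C$ if $s=0$.

Suppose $s=0$. Let $\mcr$ consist of the terms coming from $W(T)$ and $w\Phi_t(Lf)$. By \eqref{eq-energy}, Lemma \ref{lm-avg} with $k=1/2$, and the integrability of $t^{-1/2}$, we have $\|\mcr\|_{H^{1/2}}\leq C\|\bff\|_{\mcn^0}$. The other terms form $\mce$. For $V_*$ and $V_0$ we use the bound for $k=0$, which also holds at $t=0$. For $V_1,V_2,V_3$ we commute $\p_{y_j}$ with $A$ and take $k=1$; the factor $t$ in \eqref{eq-id} cancels $t^{-1}$. This gives $\|\mce\|_{L^2}\leq C\delta\|\bff\|_{\mcn^0}$. All these constants are uniform, so both terms are absorbed in \eqref{eq-split} for uniformly chosen small $\delta$ and large $R$.

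Suppose $s>0$. Now constants may depend on $g$, $P$ and $s$. Let $\mce=AV_*(0)$ and put the other terms into $\mcr$. Lemma \ref{lm-avg}, with $k=3/2$ for $V_1,V_2,V_3$ and $k=1/2$ for the rest, gives $\|\mcr\|_{H^{s+1/2}}\leq C\|\bff\|_{\mcn^s}$. For $a\in C_0^\infty(\mbr^3)$, the commutator $[\langle D\rangle^s,a]$ is bounded from $H^{s-1}$ to $L^2$, by Young's inequality and the bound $|\langle\eta\rangle^s-\langle\zeta\rangle^s|\leq C\langle\eta-\zeta\rangle^{|s-1|+1}\langle\zeta\rangle^{s-1}$. Thus $\|au\|_{H^s}\leq\|a\|_{C^0}\|u\|_{H^s}+C\|u\|_{H^{s-1}}$, and
\[
\|\mce\|_{H^s}\leq C_1\delta\|\bff\|_{\mcn^s}+C\|\bff\|_{\mcn^{s-1}},
\]
where $C_1$ is uniform, and in particular independent of $s$. Moreover $\|\bff\|_{\mcn^{s-1}}\leq\theta\|\bff\|_{\mcn^s}+C_\theta\|\bff\|_{\mcn^{-1}}$ for every $\theta>0$. If $C_0C_1\delta\leq1/2$, we may take $\theta$ small and $R$ large in \eqref{eq-split}, and \eqref{eq-fred} follows.

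{\bf Step 2:} We claim that, for some uniform $\delta$ and $C$,
\begin{equation}\label{eq-base}
\|\bff\|_{\mcn^0}\leq C\|X_gf\|_{H^2(\mcc)} .
\end{equation}
Otherwise there are $g_n,P_n$ satisfying the hypotheses with $\delta_n\to0$, and solutions $f^n$ whose data are supported in $\mck$, such that $\|\bff^n\|_{\mcn^0}=1$ and $\|X_{g_n}f^n\|_{H^2(\mcc)}\to0$. The pairs $(f^n,\p_tf^n)$ are supported in a fixed ball and bounded in $C([0,T];\mcn^0)$. By the equation, they are uniformly Lipschitz in $t$ with values in $\mcn^{-1}$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C([0,T];\mcn^{-1})$ to a pair $(f,\p_tf)$. In particular $f^n\to f$ in $L^2(M)$ along this subsequence.

By \eqref{eq-flow}, the operators $X_{g_n}\colon L^2(M)\to L^2(\mcc)$ are uniformly bounded, and they converge to $X_M$ on continuous compactly supported functions. Hence $X_Mf=0$, and $f=0$ by Lemma \ref{lm-slice}. So $\bff^n\to0$ in $\mcn^{-1}$, which contradicts the uniform estimate \eqref{eq-fred} for $s=0$. This proves \eqref{eq-base}.

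Finally, \eqref{eq-base} bounds the last term of \eqref{eq-fred} by $C\|X_gf\|_{H^{s+2}(\mcc)}$ for every $s\geq0$. Together with \eqref{eq-energy}, this proves the theorem.
\end{proof}

\end{document}
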